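# A short proof of the Soave–Terracini theorem on the planar N-centre problem at negative energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soave and Terracini proved that, at small negative energy, the planar $N$-centre problem has a periodic orbit realising any prescribed periodic sequence of partitions of the centres. We give a short proof that uses only textbook facts. Partitions become boundary components of one Riemann surface, and the passages among the centres are shortest paths on it. A comparison of lengths then shows that these passages can be joined to nearly radial outer arcs. The energy threshold depends on the centres only through their total mass and the radius of a disc containing them.

## 1. Introduction

### The theorem

Let $\alpha\in[1,2)$, and let $c_1,\dots,c_N\in\mathbb C$ be $N\ge2$ distinct centres with masses $m_j>0$. Put $M=\sum m_j$ and $a=\max|c_j|$. A *solution* always means a solution of

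$$
\ddot x=\nabla V(x),\qquad \tfrac12|\dot x|^2-V(x)=h,\qquad V(x)=\sum_{j=1}^N\frac{m_j}{\alpha|x-c_j|^\alpha}.\tag{1}
$$

When $\alpha=1$, a solution that reaches a centre at time $t_0$ is continued, as usual, by $x(t_0+t)=x(t_0-t)$.

Let $\mathcal P$ be the set of unordered partitions of the centres into two non-empty classes. Let $Q_j\in\mathcal P$ be the partition that separates $c_j$ from the others.

Let $D=\{|x|\le R\}$ with $R>a$, and let $C=\partial D$. A *passage* is a solution $x:[0,T]\to D$ that meets $C$ exactly at $t=0$ and $t=T$. It has *type* $P\in\mathcal P$ in either of two cases:

- It is collision-free and simple (its ends may coincide), and it separates the centres into the two classes of $P$.
- We have $\alpha=1$ and $P=Q_j$, and the passage runs from $C$ to $c_j$ and back along the same path, with no other collision.

A passage has at most one type, and time reversal preserves the type.

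**Theorem 1.** *For every $\alpha\in[1,2)$ and $\delta>0$ there is $\kappa=\kappa(\alpha,\delta)>0$ with the following property. Let*

$$
-\kappa Ma^{-\alpha}<h<0,\qquad R=\Big(\frac{(2-\alpha)M}{4\alpha|h|}\Big)^{1/\alpha}.
$$

*For every $n\ge1$ and every sequence $(P_k)_{k\in\mathbb Z/n}$ in $\mathcal P$, there is a periodic solution of (1) made of $n$ passages, of types $P_1,\dots,P_n$ in this order, alternating with $n$ arcs outside $D$. The two ends of each outer arc are less than $\delta R$ apart.*

*If $\alpha>1$, the solution is collision-free. If $\alpha=1$ and the solution collides with $c_j$, shift the indices so that this happens in passage $0$. Then $P_0=Q_j$ and $P_{-k}=P_k$ for all $k$, and the solution runs back and forth along one path between $c_j$ and*

- *a centre $c_i$ (possibly $c_j$) with $P_{n/2}=Q_i$, if $n$ is even;*
- *a point of $\{V=-h\}$, reached with zero velocity, if $n$ is odd.*

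This contains Theorem 1.1 of Soave and Terracini [10], with $\bar h=-\kappa Ma^{-\alpha}$, $\bar R=R$ and $\bar\delta=\delta R$. Their $\bar R$ and $\bar\delta$ also scale like $|h|^{-1/\alpha}$. The independence of $\kappa$ from $N$, the mass ratios and the mutual distances is anticipated in their introduction but is not part of their statement. In Section 5 we also recover their fixed-ends theorem and their symbolic dynamics.

### Previous work

The only earlier proof of the theorem known to me is that of [10], completed in the addendum [11]. It has three parts.

- **Outer arcs** solve a perturbed boundary value problem.
- **Inner arcs** minimise the Maupertuis functional in $H^1$ under constraints on winding numbers. One obstacle problem is analysed at the boundary circle. Collisions are treated through a second family of obstacle problems, a blow-up and, for $\alpha=1$, a limit of Levi-Civita transforms.
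- **Gluing** is done by minimising over the junction points. To keep the minimum off the boundary of its domain, the angular momenta of the inner arcs are shown to tend to zero uniformly.

The collision analysis is generalised in [12], and the scheme is adapted to anisotropic centres in [1]. Zero-energy orbits with a prescribed partition are constructed in [4].

At positive energy there are simpler geometric methods. Bolotin [2] and Klein and Knauf [6] regularise Newtonian centres on the double cover $w^2=\prod(x-c_j)$, which globalises Levi-Civita's transformation [7]. Bolotin and Kozlov [3] treat other exponents using branched covers and the fact that a shortest path avoids a cone point of angle less than $2\pi$; see also Montgomery [8]. They remark that their method yields only finitely many periodic orbits when the region of possible motion has a boundary, as it does here.

### What is new

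We keep the alternation of inner and outer arcs from [10], and change how each of the three parts is done.

1. **The topological constraint becomes an endpoint condition.** We take all $N$ square roots $\sqrt{x-c_j}$ separately. Unlike the double cover, the resulting $2^N$-sheeted surface has a boundary component for each partition. Inner arcs are then unconstrained shortest paths. No Sobolev spaces, obstacle problems or blow-up sequences are needed.
2. **A comparison of lengths replaces the angular momentum estimate.** Moving an end of an inner arc to any other point of $C$ costs almost nothing (Lemma 4). We therefore need no information about the limiting behaviour of inner minimisers.
3. **Outer arcs are parametrised by initial data**, so there is no boundary value problem to solve.

Three further devices are borrowed: the cone and reflection arguments from [3, 8], the loop reversal from [10], and the use of a smooth upper bound for a distance from [11].

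### Standard facts

We use smooth dependence for ordinary differential equations, the Jordan curve theorem, and the following facts.

**Shortest paths** [5, §2.5]. In a compact length space, any two points at finite distance are joined by a shortest path.

**The Maupertuis–Jacobi principle** [9, §45]. Put $f=\sqrt{2(V+h)}$. Where $0<f<\infty$, solutions are the geodesics of the metric $ds=f|dx|$, reparametrised by $dt=ds/f^2$. Lengths of paths always refer to this metric.

**First variation.** The action $\mathcal A=\int(\frac12|\dot x|^2+V+h)\,dt$ of a path in $\{V+h\ge0\}$ is at least its length, with equality for solutions. Consider a smooth family of paths, of variable duration, from $Re^{i\varphi}$ to $Re^{i\psi}$. At any member of the family that solves (1), integration by parts gives

$$
d\mathcal A=\ell_{\rm end}\,d\psi-\ell_{\rm start}\,d\varphi,\tag{2}
$$

where $\ell=\langle\dot x,ix\rangle$ is the angular momentum. The duration drops out because the energy is $h$. Formula (2) holds even if the velocity vanishes somewhere.

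## 2. Passages are shortest paths

In this section $h$ and $R>a$ are arbitrary, subject to

$$
V+h>0\ \text{ on } D,\qquad W:=2(V+h)+\langle x,\nabla V\rangle>0\ \text{ on } C.\tag{H}
$$

Fix a slightly larger closed disc $D'$, centred at $0$, such that $V+h>0$ on $D'$ and $W>0$ on the collar $D'\setminus D$. With $r=|x|$, direct computation gives

$$
\partial_r(r^2f^2)=2rW,\qquad\text{and}\qquad \frac{d^2}{dt^2}|x|^2=2W\ \text{ along solutions}.\tag{3}
$$

**The surface.** Let

$$
X=\{(x,w_1,\dots,w_N)\in D'\times\mathbb C^N:\ w_j^2=x-c_j\ \text{ for all } j\}.
$$

This is a compact surface with boundary. At a point over $c_j$, called a *branch point*, $w_j$ is a local coordinate. Elsewhere $x$ is one. Lifting a loop that avoids the centres changes the sign of $w_j$ exactly when the loop has odd winding number about $c_j$. In particular, $X$ is connected.

Pull the metric back to $X$. Near a branch point, with $w=w_j$ and $\beta=2-\alpha\in(0,1]$,

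$$
f|dx|=g(w)\,|w|^{\beta-1}|dw|,\qquad g(w)^2=8\Big(\frac{m_j}{\alpha}+|w|^{2\alpha}U(c_j+w^2)\Big).\tag{4}
$$

Here $U=V+h-m_j/(\alpha|x-c_j|^\alpha)$ is smooth near $c_j$, so $g$ is continuous and positive. The distance from the branch point to $w$ is $(g(0)+o(1))|w|^\beta/\beta$. Hence $X$ is a compact length space with its usual topology.

**Labels.** Over $|x|>a$, put $u_j=w_j/\sqrt{1-c_j/x}$, using the principal square root. Each $u_j$ is a square root of $x$. The relation $u_i=u_j$ therefore divides the centres into at most two classes. We call this partition the *label* of the point, and call it *trivial* if it has only one class. The label is locally constant over $|x|>a$, and every label occurs over every such $x$.

For $P\in\mathcal P$, a *$P$-path from $\varphi$ to $\psi$* is a path in $X$ that starts over $Re^{i\varphi}$ with trivial label and ends over $Re^{i\psi}$ with label $P$. There are finitely many choices for its endpoints, so a shortest $P$-path exists. Denote its length by $d_P(\varphi,\psi)$. Appending lifted arcs of $C$ shows that $d_P$ is continuous.

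**Proposition 2.** *Under (H), every shortest $P$-path projects, after reparametrisation, to a passage of type $P$.*

*Proof.* Let $\gamma$ be a shortest $P$-path and $x$ its projection. The endpoints of $\gamma$ have different labels, so $\gamma$ is not constant.

*Step 1: the boundary.* By (3), $rf$ increases with $r$ in the collar. Radial projection onto $C$ would therefore strictly shorten any excursion of $x$ into the collar. The collar contains no centres, so this would not change the endpoints of the lift. Hence $x$ stays in $D$.

In particular $\gamma$ avoids $\partial X$. So, away from the branch points, $\gamma$ is a geodesic and $x$ is a solution. If $x$ touched $C$ at an interior time, $|x|^2$ would have a maximum with positive second derivative, by (3). Thus $x$ meets $C$ only at its ends. Its duration $\int ds/f^2$ is finite because $f$ has a positive lower bound on $D$.

*Step 2: there are no collisions if $\alpha>1$.* Suppose that $\gamma$ passes through a branch point $b$. For small $\rho$, take points $p$ and $q$ of $\gamma$ on the coordinate circle $|w|=\rho$, one before $b$ and one after. By minimality,

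$$
\operatorname{dist}(p,q)=\operatorname{dist}(p,b)+\operatorname{dist}(b,q)=2\,(g(0)+o(1))\,\rho^\beta/\beta .
$$

After rotating $w$, the two points are $\rho e^{\pm i\omega}$ with $0\le\omega\le\pi/2$. The map $w\mapsto w^\beta/\beta$ takes the half-plane $\operatorname{Re}w\ge0$, with the metric $|w|^{\beta-1}|dw|$, isometrically onto a convex Euclidean sector. The straight chord in this sector gives

$$
\operatorname{dist}(p,q)\le 2\,(g(0)+o(1))\,(\rho^\beta/\beta)\,\sin(\beta\pi/2).
$$

Since $\beta<1$, this is a contradiction for small $\rho$.

*Step 3: collisions if $\alpha=1$.* Now (4) is a smooth Riemannian metric, so $\gamma$ is a smooth geodesic. Suppose it passes over $c_j$. Parametrise it by arclength on $[-s_1,s_2]$, with $\gamma(0)$ over $c_j$.

The isometry $\sigma_j:w_j\mapsto-w_j$ of $X$ fixes $\gamma(0)$ and has differential $-\mathrm{id}$ there. By uniqueness of geodesics, $\gamma(s)=\sigma_j\gamma(-s)$ wherever both sides are defined. Since $x$ meets $C$ only at its ends, $s_1=s_2$. So any collision is at the midpoint, there is only one, and $x$ retraces its path. Finally, $\gamma(s_2)=\sigma_j\gamma(-s_1)$ has label $Q_j$, so $P=Q_j$.

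*Step 4: collision-free paths.* Suppose that $x$ is collision-free and that $x(t_1)=x(t_2)$ for interior times $t_1<t_2$. Traverse the loop $x|_{[t_1,t_2]}$ backwards instead. This preserves its length and the parities of its winding numbers. The new path therefore also lifts to a shortest $P$-path, and is a solution by Step 1.

The new solution agrees with $x$ up to time $t_1$, hence everywhere. Thus $x(t)=x(t_1+t_2-t)$ on $[t_1,t_2]$, and $\dot x$ vanishes at the midpoint of this interval. This contradicts $V+h>0$ on $D$. So $x$ is simple.

Close $x$ to a Jordan curve by an arc of $C$, which is a single point if the ends coincide. The label is constant over this arc, so the lift of the Jordan curve leads from the trivial label to the label $P$. It changes the sign of $u_j$ exactly when $c_j$ lies inside the curve. Hence the classes of $P$ are the centres inside the curve and the centres outside it. ∎

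## 3. Two estimates

We first normalise. Put $\Lambda=(M/(\alpha|h|))^{1/\alpha}$ and substitute $x(t)=\Lambda\,\tilde x(\sqrt{|h|}\,t/\Lambda)$. After dropping the tildes, the setting of Theorem 1 becomes

$$
h=-1,\qquad R^\alpha=\frac{2-\alpha}{4},\qquad V=\sum_j\mu_j|x-c_j|^{-\alpha},\qquad \sum_j\mu_j=1,
$$

where $\mu_j=m_j/M$ and the rescaled centres satisfy $\max|c_j|=\varepsilon:=a/\Lambda$. It suffices to prove the theorem for $\varepsilon<\varepsilon_0(\alpha,\delta)$, and then take $\kappa=\varepsilon_0^\alpha/\alpha$.

The potential $V$ is a convex combination of translates of $V_0=|x|^{-\alpha}$ by at most $\varepsilon$. As $\varepsilon\to0$, it converges to $V_0$, with all derivatives, on compact subsets of $\mathbb C\setminus\{0\}$. The convergence is uniform in $N$, $\mu_j$ and $c_j$, and so is every smallness condition on $\varepsilon$ below.

Condition (H) holds for small $\varepsilon$. Indeed $V\ge(R+\varepsilon)^{-\alpha}>1$ on $D$, and $W\to(2-\alpha)R^{-\alpha}-2=2$ on $C$.

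For $z=(\theta,\ell)$ with $|\ell|$ small, consider the solution that leaves $Re^{i\theta}$ outwards with angular momentum $\ell$. Its part up to the first return to $C$ is the *outer arc* of $z$. Write $\theta^+(z)$ and $\ell^+(z)$ for the angle and angular momentum at the return, and $S(z)$ for the action of the arc.

**Lemma 3.** *There are $\ell_0,\eta>0$, depending only on $\alpha$ and $\delta$, such that the following holds for small $\varepsilon$. The outer arc exists for every $z$ in $A=(\mathbb R/2\pi\mathbb Z)\times[-\ell_0,\ell_0]$, the functions $\theta^+,\ell^+,S$ are smooth on $A$, and*

$$
dS=\ell^+d\theta^+-\ell\,d\theta,\tag{5}
$$

$$
\partial_\ell\theta^+>0,\qquad|\theta^+-\theta|<\delta,\qquad S(\theta,\pm\ell_0)>S(\theta,0)+\eta.\tag{6}
$$

*Proof.* For the potential $V_0$ and $\ell=0$, the solution moves radially out to $|x|=1$ and falls back. It is transverse to $C$ at both ends. By transversality and smooth dependence, the first return persists for small $|\ell|$ and small $\varepsilon$. Moreover $\theta^+,\ell^+,S$ are smooth, and as $\varepsilon\to0$ they converge in $C^1$ to the corresponding functions for $V_0$. Formula (5) is (2).

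The inequalities (6) are strict and $A$ is compact, so it suffices to arrange them for $V_0$. In that case angular momentum is conserved. If $T$ is the return time, then

$$
\ell^+=\ell,\qquad \theta^+-\theta=\ell\int_0^{T}\frac{dt}{|x|^2},
$$

and neither the integral nor $S$ depends on $\theta$. The first two inequalities in (6) thus hold at $\ell=0$, and hence on $A$ if $\ell_0$ is small. By (5), $\partial_\ell S=\ell\,\partial_\ell\theta^+$ has the sign of $\ell$. This gives the third inequality for some $\eta>0$. ∎

**Lemma 4.** *Given $\eta>0$, for small $\varepsilon$ we have*

$$
d_P(\varphi',\psi)\le d_P(\varphi,\psi)+\eta\qquad\text{for all } P\in\mathcal P \text{ and all }\varphi,\varphi',\psi .
$$

*Proof.* Let $f_0(r)=\sqrt{2(r^{-\alpha}-1)}$. Since $\alpha<2$, we can fix $\rho\in(0,R)$ with $\pi\rho f_0(\rho)<\eta$. Take $\varepsilon<\rho$, and let $\nu$ be the maximum of $|f(x)-f_0(|x|)|$ on $\rho\le|x|\le R$. Then $\nu\to0$ as $\varepsilon\to0$.

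A shortest $P$-path from $\varphi$ to $\psi$ changes label, so its projection must reach the circle $|x|=\rho$. Its part up to the first such time has length at least $\int_\rho^R(f_0-\nu)\,dr$.

Replace this part by the radial segment from $Re^{i\varphi'}$ to $\rho e^{i\varphi'}$, followed by at most half of the circle $|x|=\rho$. Lift the replacement backwards from the point where it joins the old path. It stays over $|x|>\varepsilon$, as did the part it replaces, so it starts with trivial label. We obtain a $P$-path from $\varphi'$ to $\psi$, and the length has increased by at most

$$
2\nu(R-\rho)+\pi\rho\,(f_0(\rho)+\nu).
$$

This is less than $\eta$ for small $\varepsilon$. ∎

## 4. Proof of Theorem 1

Take $\ell_0$ and $\eta$ from Lemma 3. Let $\varepsilon$ be small enough for (H), Lemma 3 and Lemma 4. These conditions do not involve $n$ or the sequence $(P_k)$.

Write $z_k=(\theta_k,\ell_k)$, $\theta_k^+=\theta^+(z_k)$ and $\ell_k^+=\ell^+(z_k)$. Choose a minimum point of the continuous function

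$$
F(z_1,\dots,z_n)=\sum_{k\in\mathbb Z/n}\Big(S(z_k)+d_{P_k}(\theta_k^+,\theta_{k+1})\Big)
$$

on the compact set $A^n$.

**The minimum is interior.** Suppose $|\ell_k|=\ell_0$. Replace $\ell_k$ by $0$, keeping all other variables fixed. By (6), $S(z_k)$ decreases by more than $\eta$. The only other term that changes is $d_{P_k}(\theta_k^+,\theta_{k+1})$, and by Lemma 4 it increases by at most $\eta$. This contradicts minimality.

**The arcs fit together.** By Proposition 2, a shortest $P_k$-path from $\theta_k^+$ to $\theta_{k+1}$ projects to a passage $y_k:[0,T_k]\to D$ of type $P_k$. Let $\lambda_k$ and $\lambda_k'$ be its initial and final angular momenta.

Take a smooth cut-off function $\chi$ with $\chi(0)=1$ and small support. For $(\varphi,\psi)$ near $(\theta_k^+,\theta_{k+1})$, the path

$$
y_k(t)+\chi(t)\big(Re^{i\varphi}-y_k(0)\big)+\chi(T_k-t)\big(Re^{i\psi}-y_k(T_k)\big)
$$

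lies in $D'$, agrees with $y_k$ near the centres, and lifts to a $P_k$-path from $\varphi$ to $\psi$. Its action $e_k(\varphi,\psi)$ is therefore smooth and satisfies $e_k\ge d_{P_k}$. At $(\theta_k^+,\theta_{k+1})$ equality holds, and (2), applied to the two end pieces, gives $de_k=\lambda_k'\,d\psi-\lambda_k\,d\varphi$.

Replace each $d_{P_k}$ in $F$ by $e_k$. The result is a smooth function with a local minimum at the same interior point. Using (5), we get

$$
0=\sum_k\Big((\ell_k^+-\lambda_k)\,d\theta_k^++(\lambda_{k-1}'-\ell_k)\,d\theta_k\Big).
$$

Since $\partial_\ell\theta^+>0$, the $2n$ forms $d\theta_k,d\theta_k^+$ are linearly independent. Hence $\lambda_k=\ell_k^+$ and $\lambda'_{k-1}=\ell_k$ for all $k$.

At each junction of an outer arc and a passage, the two velocities thus have the same tangential component. They have the same norm, by the energy relation. Their radial components cannot have opposite signs, because one arc arrives from one side of $C$ and the other leaves into the other side. So the two velocities are equal.

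The outer arcs of the $z_k$ and the passages $y_k$ therefore form a periodic solution $x$. By (6), the ends of each outer arc are less than $\delta R$ apart. If $\alpha>1$, the passages are collision-free, and so is $x$.

**Collisions.** Let $\alpha=1$, and suppose that $x(0)=c_j$ in passage $0$. Then $P_0=Q_j$, by the definition of type. Let $T$ be the total duration of the $2n$ arcs. Reflection at collisions and uniqueness of solutions give $x(-t)=x(t)$ for all $t$. By periodicity, also $x(T-t)=x(t)$.

The first symmetry exchanges passages $k$ and $-k$, so $P_{-k}=P_k$. The second exchanges passages $k$ and $n-k$, and shows that at time $T/2$ the solution either collides or has zero velocity.

- If $n$ is even, $T/2$ is the midpoint of passage $n/2$. The velocity cannot vanish in $D$, so $x(T/2)$ is a centre $c_i$, and $P_{n/2}=Q_i$.
- If $n$ is odd, $T/2$ is the midpoint of an outer arc. There is no centre there, so $\dot x(T/2)=0$ and $V(x(T/2))=-h$.

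This proves Theorem 1. ∎

## 5. Fixed ends and symbolic dynamics

The other two results stated in the introduction of [10] follow quickly.

**Corollary 5** ([10, Theorem 1.2]). *Given the centres and masses, there are $R>a$ and $\bar h<0$ such that, for all $h\in(\bar h,0)$, all $p,q\in C$ and all $P\in\mathcal P$, there is a passage of type $P$ from $p$ to $q$. In particular, it is simple and collision-free, except possibly when $\alpha=1$, $p=q$ and $P=Q_j$ for some $j$.*

*Proof.* Work in the original variables. For $h=0$ we have $W=(2-\alpha+o(1))M|x|^{-\alpha}/\alpha$ as $|x|\to\infty$. So (H) holds on a large disc for $h=0$, and on the same disc for all $h$ near $0$. Apply Proposition 2. ∎

**Corollary 6** ([10, Corollary 1.3]). *For $h$ as in Theorem 1, there is a compact subset $\Pi$ of the energy shell whose first return map $\mathfrak R:\Pi\to\Pi$ is a homeomorphism, and a continuous surjection $\pi:\Pi\to\mathcal P^{\mathbb Z}$ with $\pi(\mathfrak Rz)_k=\pi(z)_{k+1}$.*

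*Proof.* Regard $A$ as a set of outgoing states on $C$. Let $K_P$ be the set of $z\in A$ whose solution, after its outer arc, follows the projection of a shortest $P$-path. Let $\mathfrak R(z)$ be the state at the end of that passage. The sets $K_P$ are disjoint, because a passage has at most one type.

We claim that $K_P$ is compact and that $\mathfrak R$ is continuous on it. Let $z_m\in K_P$ converge to $z\in A$, and parametrise the corresponding shortest paths on $[0,1]$ with constant speed. By Arzelà–Ascoli, every subsequence has a further subsequence converging uniformly to a $P$-path. The limit is shortest, because $d_P$ is continuous and length is lower semicontinuous. Near their ends these paths are geodesics of a smooth metric, so their end velocities converge too. Hence $z\in K_P$ and $\mathfrak R(z_m)\to\mathfrak R(z)$, which proves the claim.

Let $\Pi_0\subset\bigcup_PK_P$ consist of all the states $z_k$ of all the periodic solutions constructed in Section 4. Let $\Pi$ be its closure. Since $\mathfrak R(\Pi_0)=\Pi_0$, continuity and compactness give $\mathfrak R(\Pi)=\Pi$. Solutions are unique in backward time, so $\mathfrak R$ is injective and hence a homeomorphism of $\Pi$.

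Define $\pi(z)_k=P$ when $\mathfrak R^kz\in K_P$. Then $\pi(\mathfrak Rz)_k=\pi(z)_{k+1}$. The map $\pi$ is continuous because the $K_P$ are finitely many disjoint compact sets. Its image is compact and contains every periodic sequence, so it is all of $\mathcal P^{\mathbb Z}$. ∎
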